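\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Berk}{\mathbf{P}^1_K}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\JI}{J_{\mathrm{I}}}
\newcommand{\CI}{C_{\mathrm{I}}}
\newcommand{\CH}{C_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}

\title{Periodic Points and a Criterion for the Compactness of a
  Nonarchimedean Julia Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  B\'ezivin showed that if a polynomial over $\CC_p$ has a nonempty compact
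  Julia set in $\CC_p$, then all of its periodic points are repelling. We prove
  the converse, which was known for tame polynomials. More generally, the
  classical Julia set of a rational function over $\CC_p$ is nonempty and
  compact exactly when the function has only finitely many non-repelling
  classical periodic points. No assumption is made on the ramification or on
  the recurrence of the critical points. We also show that the criterion fails
  over every spherically complete field.
\end{abstract}


\section{Introduction}

Throughout, $K$ is a nontrivially valued nonarchimedean field, assumed complete
and algebraically closed, and $f \in K(z)$ is a rational function of degree $d
\ge 2$. The Julia set $J(f)$ is a nonempty compact subset of the Berkovich line
$\Berk$. The classical Julia set
\[
   \JI(f) = J(f) \cap \PP^1(K),
\]
where the iterates of $f$ fail to be equicontinuous, is less well behaved. It
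may be empty, and since $K$ is not locally compact, it need not be compact.

B\'ezivin studied the polynomials over $\CC_p$ for which $\JI(f)$ is nonempty
and compact, and he proved that all of their periodic points in $\CC_p$ are
repelling \cite[Prop.~9]{Bezivin}. The converse was left open. Following
Kiwi's work on cubic polynomials over the Puiseux series \cite{Kiwi}, Trucco
obtained it for tame polynomials, a class that contains the polynomials over
$\CC_p$ of degree $d < p$ \cite[Cor.~7.15]{Trucco}. He deduced it from the fact
that every non-classical Julia point of a tame polynomial is preperiodic. That
fact is false in the presence of wild ramification, by Benedetto's examples of
wandering domains \cite{Benedetto_wandering}.

Our main purpose is to prove the converse for all polynomials, together with
its analogue for rational functions. Starting from an arbitrary non-classical
point of $J(f)$, we must produce a non-classical \emph{periodic} point of
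$J(f)$. We assume that there is none and argue in three steps:
\begin{enumerate}
  \item Each return of an orbit to a disk yields a repelling periodic point,
    and with it a lower bound for a derivative
    (Proposition~\ref{prop:closing}).
  \item These bounds prevent the diameters along a non-classical orbit from
    becoming arbitrarily small (Theorem~\ref{thm:diameters}).
  \item Such an orbit accumulates on a recurrent wandering disk that survives
    perturbation of $f$, and no such disk exists over $\CC_p$
    (Propositions~\ref{prop:disk} and~\ref{prop:classical}).
\end{enumerate}
Only the final step uses a special property of the field. Our second purpose is
to show that some such property is needed: the converse is false over the
spherical completion of $\CC_p$.


\subsection{Results}

We work with the same condition on the field as Trucco, except that we allow
any characteristic.

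\begin{definition}
  The field $K$ is \textbf{discretely generated} if it has a discretely valued
  subfield whose algebraic closure is dense in $K$.
\end{definition}

Examples are $\CC_p$ and the completed algebraic closure of $k(\!(t)\!)$, for
any field $k$.

\begin{maintheorem}
  \label{thm:polynomial}
  Let $K$ be discretely generated, and let $f \in K[z]$ have degree at
  least~$2$. Then $\JI(f)$ is nonempty and compact if and only if every
  periodic point of $f$ in $K$ is repelling.
\end{maintheorem}

This is a special case of the following statement.

\begin{maintheorem}
  \label{thm:rational}
  Let $K$ be discretely generated, and let $f \in K(z)$ have degree at
  least~$2$. The following are equivalent:
  \begin{enumerate}
    \item[\textup{(1)}] $\JI(f)$ is nonempty and compact.
    \item[\textup{(2)}] Every point of $J(f)$ is classical.
    \item[\textup{(3)}] Every periodic point in $J(f)$ is classical.
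    \item[\textup{(4)}] $f$ has an attracting fixed point, and all of its other
      classical periodic points are repelling.
    \item[\textup{(5)}] $f$ has an attracting fixed point, and only finitely
      many of its classical periodic points are non-repelling.
  \end{enumerate}
  When these hold, the Fatou set is the immediate basin of the attracting fixed
  point. If $K = \CC_p$, the attracting fixed point may be omitted from
  \textup{(5)}.
\end{maintheorem}

Over $\CC_p$, the relations among the conditions on periodic points go back to
Rivera-Letelier. He proved that a rational function with two non-repelling
classical periodic points has infinitely many, and he characterized the
functions without non-classical periodic points
\cite{RL_hyperbolic,RL_periodic}. What is new in Theorem~\ref{thm:rational} is
that these conditions imply (2), and so exclude wandering Julia points of types
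II, III and IV. In a complementary direction, Fan, Nie and Wang have recently
shown in characteristic zero that a classical Julia point forces a classical
repelling cycle \cite{FNW}.

The main ingredient is valid over every field $K$.

\begin{maintheorem}
  \label{thm:diameters}
  Suppose that $\infty$ is an attracting fixed point of $f$, with immediate
  basin $\cA$, and that every periodic point in $\partial \cA$ is classical.
  Then every non-classical point $x \in \partial \cA$ satisfies
  \[
     \inf_{n \ge 0} \, \diam f^n(x) > 0.
  \]
\end{maintheorem}

The plan of bounding diameters and then perturbing to a map with algebraic
coefficients is due to Trucco. Like him, we borrow from the puzzle technique of
complex dynamics \cite{Branner_Hubbard,Qiu_Yin}: when a disk is pulled back
along the first entry of an orbit, each critical point is met at most once. For
a tame polynomial, this bounds the degree of the pullback. For a wild one it
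does not, because a disk without critical points may be mapped with degree
$p$. We therefore estimate derivatives instead of degrees, and the hypothesis
on periodic points supplies the inequality that is missing.

Finally, we show that the assumption on $K$ in Theorems~\ref{thm:polynomial}
and~\ref{thm:rational} cannot be dropped.

\begin{maintheorem}
  \label{thm:example}
  Suppose that $K$ is spherically complete. Let $\ell \ge 3$ be an integer that
  is nonzero in the residue field, and let $a \in K$ satisfy $|a| > 1$. There
  is $t \in K$ such that every periodic point in $K$ of the polynomial
  \[
     f(z) = t + a z^\ell (1-z)
  \]
  is repelling, while $\JI(f)$ is nonempty and not compact.
\end{maintheorem}

The critical point~$0$ of this polynomial has Fibonacci combinatorics
\cite{Branner_Hubbard,Lyubich_Milnor}. The construction rests on the
observation of Branner and Hubbard that the associated series of moduli
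converges when the local degree is at least~$3$.


\subsection{Notation and conventions}

Our references for the Berkovich line are \cite{Baker_Rumely} and
\cite{Benedetto_book}. We write $|\cdot|_y$ for the seminorm attached to a
point $y \ne \infty$, and $\diam y = \inf_{b \in K} |z-b|_y$. The diameter is
upper semicontinuous and vanishes exactly at the classical points. We write $y
\preceq y'$, and say that $y$ lies \textbf{below} $y'$, if $y' \in
[y,\infty]$. Set $D(y') = \{y : y \preceq y'\}$. For $y \preceq y'$, the
segment $I = [y,y']$ has length
\[
   |I| = \rho(y,y') = \log \diam y' - \log \diam y.
\]

We use the following standard facts \cite[Ch.~9]{Baker_Rumely}. If $W$ is
connected and open, then $f$ maps each component of $f^{-1}(W)$ onto $W$. At
each point, $f$ induces a surjection on tangent directions, and it maps a short
segment in a given direction homeomorphically onto a segment in the image
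direction. Along a segment, $f$ multiplies lengths by a piecewise constant
integer between $1$ and $d$, which we call the \textbf{slope}. A non-classical
periodic point is \textbf{repelling} if its return map has local degree at
least~$2$; such a point is of type~II \cite[Ch.~10]{Baker_Rumely}.

If $g$ is a nonconstant rational function and $y$ is non-classical, then
\begin{equation}
  \label{eq:schwarz}
  |g'|_y \le \frac{\diam g(y)}{\diam y}.
\end{equation}
Indeed, for $b \in K$ the function $g'/(g-b)$ is a sum of terms $\pm
1/(z-\alpha)$, so that $|g'|_y \le |g-b|_y / \diam y$. Now take the infimum
over $b$.


\section{Fixed points in the boundary of an attracting basin}
\label{sec:basin}

In this section and the next, $\infty$ is an attracting fixed point of $f$. We
write $\cA$ for its immediate basin and $E = \partial \cA$. The set $E$ is
nonempty, compact, forward invariant, and contained in $J(f)$. Since $\cA$ is
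connected, we have $(x,\infty] \subset \cA$ for each $x \in E$, and each point
outside $\cA$ lies below a unique point of $E$.

Choose a small open disk $B \subset \cA$ about $\infty$, with a type~II
boundary point, such that $f(\bar B) \subset B$. Let $U_n$ be the component of
$f^{-n}(B)$ containing $\infty$. Then $\bar U_n \subset U_{n+1}$ and $\bigcup
U_n = \cA$. Discard the first few terms and reindex, so that $U_0$ contains all
poles of $f$ that lie in $\cA$. Every component of $f^{-1}(U_n)$ contains a
pole, and therefore
\begin{equation}
  \label{eq:levels}
  f^{-1}(U_n) \cap \cA = U_{n+1} \qquad (n \ge 0).
\end{equation}
To \textbf{enlarge} $U_0$ will mean to discard further terms. Define
\[
   T = \bar \cA \smallsetminus U_0 \qquad \text{and} \qquad
   T^\circ = \cA \smallsetminus U_0 = T \smallsetminus E.
\]
The finitely many points of $\partial U_0$ will be called \textbf{roots}. Each
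$y \in T$ lies below a unique root $r(y)$. As $U_0$ is enlarged, the compact
set $E \cap D(r(x))$ shrinks to $\{x\}$ for each $x \in E$. Since $f(U_0)
\subset U_0$, an orbit that leaves $T$ never returns.

The function $f$ may have poles below points of $E$. Even so, it acts on $T$ as
a polynomial would.

\begin{lemma}
  \label{lem:order}
  \leavevmode
  \begin{enumerate}
    \item[\textup{(a)}] If $y \prec y'$ in $T$, then $f(y) \prec f(y')$, and
      $f$ maps $[y,y']$ homeomorphically onto $[f(y),f(y')]$.
    \item[\textup{(b)}] If $y \in T^\circ$, then each point of $\cA$ strictly
      below $f(y)$ has a preimage in $\cA$ strictly below $y$.
    \item[\textup{(c)}] If $y \in T^\circ$ and $m \ge 1$, then $f^m(y)
      \not\preceq y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\vec v$ be a direction at a point $y \in T^\circ$. Let $W$ be the set of
  points of $\cA$ that lie in the image direction at $f(y)$; it is connected
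  and open. A short open segment in the direction $\vec v$ lies in some
  component $W'$ of $f^{-1}(W)$. This component is contained in $\cA$, lies in
  the direction $\vec v$, and maps onto $W$. If $\vec v$ points away from
  $\infty$, then $W' \subset T$ contains no pole, so $\infty \notin W$. Thus
  downward directions map to downward directions. By surjectivity, the upward
  direction maps to the upward direction. Hence $f$ is locally increasing at
  every interior point of a segment as in (a), which proves (a). The equality
  $f(W') = W$ proves (b).

  For (c), choose $n \ge 0$ with $y \in U_{n+1} \smallsetminus U_n$. Then
  $f^m(y) \in U_n$, whereas $D(y)$ does not meet $U_n$.
\end{proof}

Let $x \in E$. As $f(r(x)) \in U_0$, the image of $[x,r(x)]$ contains
$[f(x),r(f(x))]$. By induction, if $f^n(x) \prec u$ with $u \in T^\circ$, then
exactly one point of $(x,r(x)]$ is mapped to $u$ by $f^n$. We call it the
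\textbf{pullback of $u$ along} $x, \ldots, f^n(x)$. If $n \ge 1$ and also $x
\prec u$, then the pullback lies strictly below $u$, by
Lemma~\ref{lem:order}(c).

\begin{lemma}
  \label{lem:fixed}
  Suppose that $v \prec u$ in $T^\circ$ and $f^m(v) = u$. There is a sequence
  \[
     u = v_0 \succ v = v_1 \succ v_2 \succ \cdots
  \]
  in $T^\circ$ with $f^m(v_{k+1}) = v_k$, and it converges to a fixed point $q
  \in E$ of $f^m$. If $q$ is classical, then it is repelling.
\end{lemma}

\begin{proof}
  Given $v_k \prec v_{k-1} = f^m(v_k)$, we obtain $v_{k+1}$ by applying
  Lemma~\ref{lem:order}(b) $m$ times. The limit $q \in T$ is fixed by $f^m$, so
  it does not lie in $\cA$. If $q$ is classical, then $f^m$ strictly enlarges
  arbitrarily small disks about $q$, and so $|(f^m)'(q)| > 1$.
\end{proof}

Until the end of Section~\ref{sec:diameters}, we assume the hypothesis of
Theorem~\ref{thm:diameters}:
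\begin{equation}
  \tag{H}
  \label{hyp}
  \text{every periodic point in $E$ is classical.}
\end{equation}
Any orbit in $E$ passes twice below some root. Lemma~\ref{lem:fixed} then gives
a classical repelling cycle, so $f'$ is not identically zero.

For $c \in E$, let $\kappa_c$ be the number of zeros minus the number of poles
of $f'$ in $D(c)$, counted with multiplicity. Define the finite set $C = \{c
\in E : \kappa_c \ne 0\}$, and fix $\kappa \ge 0$ with $|\kappa_c| \le \kappa$
for all $c$. Write $C = \CI \cup \CH$, where $\CI$ consists of the classical
points and $\CH$ of the others. The points of $\CH$ are of type~II or~III. If
$c \in \CI$, then $\kappa_c > 0$, because the poles of $f$ lie in the Fatou
set.

The \textbf{axis} of $c \in C$ is the segment $A_c = [c,r(c)]$. Enlarge $U_0$
so that it contains all zeros of $f'$ in $\cA$, the axes are pairwise disjoint,
and $f$ has constant slope $\deg_f(c)$ on $A_c$ for each $c \in \CI$. The
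quantity
\[
   L = \sum_{c \in \CH} |A_c|
\]
is finite. For a segment $I = [y,y']$ in $T$ with $y \preceq y'$ and $f^i(y')
\in T$ for $0 \le i < m$, set
\[
   N_c(I,m) = \sum_{i=0}^{m-1} |f^i(I) \cap A_c|.
\]
For $\alpha \in K$, the function $\log|z - \alpha|$ increases along $I$ by the
length of $I \cap [\alpha,\infty]$. Factoring $f'$ and using the chain rule, we
obtain
\begin{equation}
  \label{eq:variation}
  \log |(f^m)'|_{y'} - \log |(f^m)'|_{y} = \sum_{c \in C} \kappa_c \, N_c(I,m),
\end{equation}
provided that $y$ is not a zero of $(f^m)'$.

The slope of $f$ is at least~$2$ along every axis. Indeed, a short subsegment
with slope~$1$ would be the skeleton of an annulus on which some $f(z) - b$ has
dominant term $b_1(z-\alpha)$. Then $|f'| = |b_1|$ along this subsegment,
contrary to \eqref{eq:variation}.

\begin{lemma}
  \label{lem:counting}
  Let $I$ and $m$ be as above, and let $c \in \CH$. If the sets $f^i(I) \cap
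  A_c$ for $0 \le i < m$ all lie in a segment $S$, then $N_c(I,m) \le 2|S|$.
\end{lemma}

\begin{proof}
  For $y \in I$, consider the set of times $i < m$ with $f^i(y) \in A_c$. This
  set grows as $y$ moves upward. Divide $I$ into finitely many intervals on
  which it is constant. If $I'$ is one of these, with times $i_1 < \cdots <
  i_k$, then each of the lengths $|f^{i_1}(I')|, \ldots, |f^{i_k}(I')|$ is at
  least twice the one before. So $I'$ contributes at most $2|f^{i_k}(I')|$ to
  $N_c(I,m)$.

  It remains to see that these final images are disjoint. If $y \prec y'$ have
  final times $i \le i'$, then $f^i(y')$ and $f^{i'}(y')$ both lie on $A_c$,
  and Lemma~\ref{lem:order} gives $f^i(y) \prec f^i(y') \preceq f^{i'}(y')$.
\end{proof}

\begin{proposition}
  \label{prop:closing}
  In the setting of Lemma~\ref{lem:fixed}, we have
  \[
     \log |(f^m)'|_v \ \ge \ -2\kappa \sum_{c \in \CH} N_c([v_2,v],m)
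     \ \ge \ -4\kappa L.
  \]
\end{proposition}

\begin{proof}
  By \eqref{hyp}, the point $q$ is classical, and hence repelling. Apply
  \eqref{eq:variation} to $[q,v]$. The terms with $c \in \CI$ are nonnegative,
  so
  \[
     \log |(f^m)'|_v \ge -\kappa \sum_{c \in \CH} N_c([q,v],m).
  \]
  Write $I_k = [v_{k+1},v_k]$ for $k \ge 1$, and let $0 \le i < m$. The segment
  $f^i(I_k)$ lies above $f^i(I_{k+1})$ and is its image under $f^m$. If
  $f^i(I_{k+1})$ meets $A_c$, then $f^i(I_k)$ is contained in $A_c$ and has
  length at least $2|f^i(I_{k+1}) \cap A_c|$. Thus $N_c(I_{k+1},m) \le \frac12
  N_c(I_k,m)$, and summing over $k$ gives $N_c([q,v],m) \le 2N_c(I_1,m)$. This
  proves the first inequality. The second is Lemma~\ref{lem:counting} with $S =
  A_c$.
\end{proof}

For a polynomial, every $\kappa_c$ is nonnegative and the proof simply gives
$|(f^m)'|_v > 1$.

If $K$ has characteristic zero, then $\kappa_c = \deg_f(c) - 1$ for all $c \in
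\CI$. The following lemma disposes of the exceptions in positive
characteristic.

\begin{lemma}
  \label{lem:char_p}
  Let $c \in \CI$ satisfy $\kappa_c \ge \deg_f(c)$. Then $c$ is not in the
  closure of the orbit of any non-classical point $x \in E$.
\end{lemma}

\begin{proof}
  Suppose that it is. Choose a root $r$ such that $f^s(c) \prec r$ for
  infinitely many $s \ge 1$. For these $s$, let $y_s$ be the pullback of $r$
  along $c, \ldots, f^s(c)$. By \eqref{eq:levels}, $y_s \notin U_s$, so $y_s
  \to c$. The orbit of $x$ passes infinitely often below each $y_s$, and hence
  below $r$. Replacing $x$ by an iterate, we may assume that $x \prec r$.

  Given $s$, choose $i$ with $f^i(x) \prec y_s$. Let $v$ be the pullback of $r$
  along $x, \ldots, f^{i+s}(x)$, so that $f^i(v) = y_s$. Put $\delta(y) =
  |f'|_y \diam y / \diam f(y)$, which is at most~$1$ by \eqref{eq:schwarz}. The
  chain rule gives
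  \[
     |(f^{i+s})'|_v \le \delta(y_s) \, \frac{\diam r}{\diam v}
     \le \delta(y_s) \, \frac{\diam r}{\diam x}.
  \]
  On $A_c$, the function $\delta(y)$ is a constant multiple of $(\diam
  y)^{\kappa_c + 1 - \deg_f(c)}$. So the right side tends to zero with $s \to
  \infty$, which contradicts Proposition~\ref{prop:closing}.
\end{proof}


\section{Bounding the diameters along an orbit}
\label{sec:diameters}

We now prove Theorem~\ref{thm:diameters}. Fix a non-classical point $x \in E$.
It is essential to follow the orbits of $\CH$ along with that of $x$, so we set
\[
   \Sigma = \CH \cup \{x\}.
\]
By Lemma~\ref{lem:char_p}, we may enlarge $U_0$ so that for $c \in \CI$,
\begin{equation}
  \label{eq:tame_axes}
  \kappa_c = \deg_f(c) - 1 \quad
  \text{whenever the orbit of $\Sigma$ passes below $r(c)$.}
\end{equation}

The \textbf{entry time} of a point $u \in T^\circ$ is
\[
   j(u) = \inf \{ n \ge 0 : f^n(e) \prec u \text{ for some } e \in \Sigma\}.
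\]
It may be infinite, and it can only increase as $u$ moves downward. For $c \in
\CH$, we also define a point $\pi_c(u) \in A_c$. If the orbit of $c$ first
passes below $u$ at time $s$, then $\pi_c(u)$ is the pullback of $u$ along $c,
\ldots, f^s(c)$. If it never passes below $u$, then $\pi_c(u) = c$.

\begin{lemma}
  \label{lem:projection}
  Let $c \in \CH$ and $u \in T^\circ$. If $y \in A_c$ and $f^s(y) \preceq u$
  for some $s \ge 0$, then $y \preceq \pi_c(u)$. In particular, $u' \preceq u$
  implies $\pi_c(u') \preceq \pi_c(u)$.
\end{lemma}

\begin{proof}
  The orbit of $c$ first passes below $u$ at some time $s_0 \le s$. If $y \succ
  \pi_c(u)$, then $f^s(y) \preceq u \prec f^{s_0}(y)$, which
  Lemma~\ref{lem:order}(c) forbids.
\end{proof}

The next estimate says that when an orbit passes from a disk to a smaller one,
the derivative contracts by no more than the ratio of the two diameters, up to
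an error that will telescope.

\begin{proposition}
  \label{prop:jump}
  Let $e \in \Sigma$, let $u' \preceq u$ in $T^\circ$, and let $0 \le a \le b$.
  Suppose that
  \[
     f^a(e) \prec u, \qquad f^b(e) \prec u', \qquad j(u') = b.
  \]
  Let $v'$ be the pullback of $u'$ along $f^a(e), \ldots, f^b(e)$. Then $v'
  \preceq u$, and
  \[
     \log |(f^{b-a})'|_{v'} \ge -\rho(u',u)
     - 6\kappa \sum_{c \in \CH} \rho\big(\pi_c(u'), \pi_c(u)\big).
  \]
\end{proposition}

\begin{proof}
  There is nothing to prove if $a = b$, so assume that $m = b - a \ge 1$. Let
  $v$ be the pullback of $u$ along $f^a(e), \ldots, f^b(e)$. Then $v' \preceq v
  \prec u$ and $f^m(v) = u$. Let $v_2$ be given by Lemma~\ref{lem:fixed}.

  Fix $c \in \CH$ and $0 \le i < m$. We claim that every point $y \in A_c$
  lying in $f^i([v',v])$ or in $f^i([v_2,v])$ satisfies
  \begin{equation}
    \label{eq:window}
     \pi_c(u') \preceq y \preceq \pi_c(u).
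  \end{equation}
  Put $s = m-i$. Then $f^s(y)$ lies in $[u',u]$ or in $[v,u]$, respectively,
  and the upper bound follows from Lemma~\ref{lem:projection}. Suppose that $y
  \prec \pi_c(u')$. Then $\pi_c(u') \ne c$, so $f^{s'}(\pi_c(u')) = u'$ for
  some $s' \ge j(u') = b \ge s$. The point $w = f^s(\pi_c(u'))$ of $T^\circ$
  satisfies
  \[
     f^s(y) \prec w \qquad \text{and} \qquad f^{s'-s}(w) = u'.
  \]
  If $f^s(y) \in [u',u]$, then $u' \prec w$, contrary to
  Lemma~\ref{lem:order}(c). If $f^s(y) \in [v,u]$, then $f^a(e) \prec v \prec
  w$, and so $f^{a+s'-s}(e) \prec u'$. Since $j(u') = b$, this forces $s' - s
  \ge m$. But then $u'$ lies on the orbit of $f^m(w)$, while $u' \preceq u =
  f^m(v) \prec f^m(w)$. This again contradicts Lemma~\ref{lem:order}(c), and
  \eqref{eq:window} is proved.

  Write $R = \sum_{c \in \CH} \rho(\pi_c(u'),\pi_c(u))$ and $I = [v',v]$. By
  \eqref{eq:window}, Lemma~\ref{lem:counting} and
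  Proposition~\ref{prop:closing},
  \[
     \log |(f^m)'|_v \ge -4\kappa R \qquad \text{and} \qquad
     \sum_{c \in \CH} \kappa_c \, N_c(I,m) \le 2\kappa R.
  \]
  The segment $f^i(I)$ lies above $f^{a+i}(e)$. If it meets the axis of a point
  $c \in \CI$, then $f$ has slope $1 + \kappa_c$ on that axis, by
  \eqref{eq:tame_axes}. The slope is at least~$1$ everywhere else. Hence
  \[
     \sum_{c \in \CI} \kappa_c \, N_c(I,m)
     \le \sum_{i=0}^{m-1} \big( |f^{i+1}(I)| - |f^i(I)| \big)
     \le |f^m(I)| = \rho(u',u).
  \]
  The proposition follows upon substituting these three bounds into
  \eqref{eq:variation}.
\end{proof}

Fix $e \in \Sigma$. We say that $u \in T^\circ$ is \textbf{$e$-primary} if $n =
j(u)$ is finite and $f^n(e) \prec u$. In that case, for $0 \le i \le n$, write
$u^{(i)}$ for the pullback of $u$ along $f^i(e), \ldots, f^n(e)$. The
\textbf{order} of $u$ is the number of indices $i < n$ for which $u^{(i)}$ lies
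on the axis of a point of $\CI$.

\begin{lemma}
  \label{lem:primary}
  Let $u$ be $e$-primary of order $k$, with $j(u) = n$.
  \begin{enumerate}
    \item[\textup{(a)}] If $0 \le i \le n$ and $y \in (f^i(e),u^{(i)}]$, then
      $y$ is $e$-primary and $j(y) = i$.
    \item[\textup{(b)}] If moreover $i < n$ and $y \in A_c$ for some $c \in
      \CI$, then $y$ has order at most $k-1$.
    \item[\textup{(c)}] We have $k \le \# \CI$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An orbit that passes below $y$ before time $i$ passes below $u$ before time
  $n$. This gives (a). For (b), note that $y^{(h)} \preceq u^{(h)}$ for $h \le
  i$. Every index counted by the order of $y$ is therefore counted by the order
  of $u$, and so is the index $i$. For (c), let $h < i$. We cannot have
  $u^{(h)} \preceq u^{(i)}$, since $j(u^{(i)}) = i$, and we cannot have
  $u^{(i)} \preceq u^{(h)}$, by Lemma~\ref{lem:order}(c). So each axis contains
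  at most one of the points $u^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameters}]
  Fix $e \in \Sigma$. For $w \in E$, let $P_k(w)$ be the set of $e$-primary
  points of order at most $k$ in $(w,r(w)]$. The points of $P_k(w)$ with a
  given entry time form an interval, because for a fixed entry time the order
  can only decrease as the point moves downward. Thus $P_k(w)$ is a countable
  union of intervals. Let $M_k$ be the supremum of its total length over all $w
  \in E$. We show by induction that $M_k$ is finite, beginning with $M_{-1} =
  0$.

  Let $k \ge 0$ and $w \in E$. Take segments $[u_t',u_t] \subset P_k(w)$ for $t
  = 1, \ldots, N$, with $u'_t \preceq u_t$, on which the entry time takes
  constant values $n_1 < \cdots < n_N$. We must bound $\sum \rho(u_t',u_t)$
  independently of these choices. Put $u_0 = u_0' = r(w)$, and let $n_0 \le
  n_1$ be the first time that the orbit of $e$ passes below $r(w)$. Put
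  $u_{N+1} = u_N'$ and $n_{N+1} = n_N$. Then
  \[
     u_0 = u_0' \succeq u_1 \succeq u_1' \succeq u_2 \succeq \cdots
     \succeq u_N' = u_{N+1}.
  \]
  For $0 \le t \le N+1$, let $y_t$ be the pullback of $u_t$ along $e, \ldots,
  f^{n_t}(e)$, and define
  \[
     \Phi_t = \log |(f^{n_t})'|_{y_t} - \log \diam u_t.
  \]

  For $0 \le t \le N$, apply Proposition~\ref{prop:jump} to the points $u_{t+1}
  \preceq u_t'$ and the times $n_t \le n_{t+1}$. The point called $v'$ there is
  $f^{n_t}(y_{t+1})$. It lies below $u_t$, so $y_{t+1} \preceq y_t$. Set $I_t =
  [y_{t+1},y_t]$. The proposition, the chain rule, and \eqref{eq:variation}
  give
  \begin{align*}
    \log |(f^{n_{t+1}})'|_{y_{t+1}} \ge {} & \log |(f^{n_t})'|_{y_t}
    - \kappa \sum_{c \in C} N_c(I_t,n_t) \\
    & - \rho(u_{t+1},u_t')
    - 6\kappa \sum_{c \in \CH} \rho\big(\pi_c(u_{t+1}),\pi_c(u_t')\big).
  \end{align*}
  We have $\log \diam u_t - \log \diam u_{t+1} = \rho(u_{t+1},u_t') +
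  \rho(u_t',u_t)$. By Lemma~\ref{lem:projection}, the segments
  $[\pi_c(u_{t+1}),\pi_c(u_t')]$ of $A_c$ do not overlap. Summing over $t$
  therefore yields
  \begin{equation}
    \label{eq:main}
    \sum_{t=1}^N \rho(u_t',u_t) \le \Phi_{N+1} - \Phi_0 + 6\kappa L
    + \kappa \sum_{t=0}^N \sum_{c \in C} N_c(I_t,n_t).
  \end{equation}

  We bound the terms on the right. By \eqref{eq:schwarz},
  \[
     \Phi_{N+1} \le -\log \diam y_{N+1} \le -\log \diam e,
  \]
  which is finite because $e$ is non-classical. The numbers $\Phi_0$ and $n_0$
  depend only on the root $r(w)$, so they take finitely many values. The terms
  with $t = 0$ are bounded as well, since $|f^i(I_0)| \le d^i \rho(e,r(e))$.

  There remain the segments $f^i(I_t)$ with $t \ge 1$ and $0 \le i < n_t$. By
  Lemma~\ref{lem:primary}(a), the entry time is equal to $i$ on $f^i(I_t)$, so
  segments with different values of $i$ are disjoint. Segments with the same
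  $i$ meet only at endpoints, because $f^i$ is injective on $(e,y_t]$ whenever
  $i \le n_t$. Consequently, $\sum_{t \ge 1} N_c(I_t,n_t)$ is the length of the
  part of $A_c$ that these segments cover. For $c \in \CH$, this is at most
  $|A_c|$. For $c \in \CI$, the covered part lies in $P_{k-1}(c)$, by
  Lemma~\ref{lem:primary}(b). Hence
  \[
     \sum_{t=1}^N \sum_{c \in C} N_c(I_t,n_t) \le L + (\#\CI) \, M_{k-1}.
  \]
  Now \eqref{eq:main} shows that $M_k$ is finite, which completes the
  induction.

  Finally, take $w = f^n(x)$. Every point of $(w,r(w)]$ has finite entry time.
  It is therefore $e$-primary for some $e \in \Sigma$, with order at most
  $\#\CI$ by Lemma~\ref{lem:primary}(c). As $\Sigma$ is finite, the length
  $\rho(w,r(w))$ is bounded independently of $n$. There are finitely many
  roots, so $\diam f^n(x)$ is bounded away from zero.
\end{proof}


\section{Compact Julia sets}
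\label{sec:compact}

We first describe what a non-classical boundary point entails over an arbitrary
field. We then rule it out over a discretely generated one and deduce
Theorems~\ref{thm:polynomial} and~\ref{thm:rational}. The two propositions use
the notation of Section~\ref{sec:basin}.

\begin{proposition}
  \label{prop:disk}
  Assume \eqref{hyp}, and suppose that $E$ contains a non-classical point. Then
  there is a point $\xi \in E$ of type~II or~III whose iterates $\xi_n =
  f^n(\xi)$ have the following properties:
  \begin{itemize}
    \item they are distinct, and they accumulate at $\xi$;
    \item their diameters are bounded away from zero; and
    \item $f$ has no pole in the disk $D(\xi_n)$ and maps it onto
      $D(\xi_{n+1})$, for all $n \ge 0$.
  \end{itemize}
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:diameters} and upper semicontinuity, the diameter is
  bounded away from zero on the closure of a non-classical orbit in $E$. Inside
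  this closure, choose a minimal nonempty compact set $X$ with $f(X) \subset
  X$. By \eqref{hyp}, it contains no periodic point. So every orbit in $X$ is
  infinite and accumulates at every point of $X$.

  We claim that $X$ meets $C$. If it does not, enlarge $U_0$ so that no root
  lies above both a point of $X$ and a point of $C$. By \eqref{eq:variation},
  if $r$ is a root above a point of $X$, then $\log|f'|$ takes a constant value
  on $T \cap D(r)$. Call this value the weight of $r$. Form a finite directed
  graph on these roots, with an edge from $r(y)$ to $r(f(y))$ for each $y \in
  X$. The orbit of a point $y \in X$ traces an infinite walk in this graph. The
  first $n$ vertices of the walk have total weight $\log|(f^n)'|_y$, which is
  bounded above by \eqref{eq:schwarz}. A walk decomposes into simple cycles and
  a path of bounded length, so some cycle has total weight at most~$0$.

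  Let this cycle have length $m$ and pass through the root $r$. For each edge
  $r_1 \to r_2$ we have $r_2 \prec f(r_1)$. Using Lemma~\ref{lem:order}(b), we
  can therefore lift $r$ backward around the cycle. We obtain $v \prec r$ with
  $f^m(v) = r$, whose iterates lie below the successive vertices of the cycle.
  By Lemma~\ref{lem:fixed} and \eqref{hyp}, $f^m$ has a classical repelling
  fixed point $q \in E$ below $v$. But $\log|(f^m)'(q)|$ is the weight of the
  cycle. This contradiction proves the claim.

  A point $c \in X \cap C$ is of type~II or~III. Only finitely many points of
  $E$ lie above a pole of $f$, and the orbit of $c$ meets each of them at most
  once. Any sufficiently late iterate $\xi$ of $c$ has the required properties.
\end{proof}

\begin{proposition}
  \label{prop:classical}
  Assume \eqref{hyp}, and let $K$ be discretely generated. Then every point of
  $E$ is classical, and $\Berk = \cA \cup E$.
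\end{proposition}

\begin{proof}
  Suppose that $E$ has a non-classical point. Take $\xi$ as in
  Proposition~\ref{prop:disk}, with $\diam \xi_n \ge \varepsilon > 0$ for all
  $n$. Write $f = P/Q$ for coprime polynomials $P$ and $Q$. The set $Y = K \cap
  \bigcup D(\xi_n)$ is bounded, and its points are at distance at least
  $\varepsilon$ from the roots of $Q$. So $|Q|$ is bounded below on $Y$. It
  follows that any sufficiently small perturbation of the coefficients of $P$
  and $Q$ gives a rational function $g$ with $|g - f| \le \varepsilon$ on $Y$.

  A finite extension of a discretely valued field is discretely valued. We may
  therefore choose $g$ and a classical point $z_0 \in D(\xi)$ that are both
  defined over a discretely valued subfield $k$ of $K$. By induction, $z_n =
  g^n(z_0)$ lies in $D(\xi_n)$ for all $n$.

  For $n \ge 1$, the disks $D(\xi_n)$ and $D(\xi)$ are disjoint, so $|z_n -
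  z_0| > \diam \xi$. On the other hand, the orbit of $\xi$ returns below every
  point of $(\xi,\infty)$. Therefore
  \[
     \inf_{n \ge 1} |z_n - z_0| = \diam \xi > 0,
  \]
  and the infimum is not attained. This is impossible, since the numbers $|z_n
  - z_0|$ lie in the discrete group $|k^\times|$.

  Thus $E$ is classical. Every point outside $\cA$ lies below a point of $E$,
  and hence belongs to $E$.
\end{proof}

The next lemma is well known; compare \cite{RL_hyperbolic}.

\begin{lemma}
  \label{lem:infinitely_many}
  If $f$ has a non-classical repelling periodic point, then it has infinitely
  many non-repelling classical periodic points.
\end{lemma}

\begin{proof}
  Passing to an iterate, we may assume that $f$ has a repelling type~II fixed
  point $\xi$. The tangent map at $\xi$ is a rational function of degree at
  least~$2$ over the residue field, so it has infinitely many cycles. For all
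  but finitely many directions at $\xi$, the corresponding open disk is mapped
  onto the open disk in the image direction. Hence infinitely many of these
  disks are mapped to themselves by some iterate of $f$. At a repelling type~II
  fixed point, every fixed direction contains a classical fixed point
  \cite[Lem.~2.1]{Rumely}. So each of these disks contains a classical fixed
  point of the iterate in question, which is non-repelling by the Schwarz
  lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
  The Berkovich topology induces the usual topology on $\PP^1(K)$, so (2)
  implies (1). The backward orbit of any point of $J(f)$ is dense in $J(f)$
  \cite[Ch.~8]{Benedetto_book}. If (1) holds, then $\JI(f)$ is both dense and
  closed in $J(f)$, which gives (2). This equivalence is valid for every $K$.
  It is clear that (2) implies (3) and that (4) implies (5).

  We claim that each of (3) and (5) provides an attracting fixed point whose
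  immediate basin satisfies \eqref{hyp}. Assume (3). Every rational function of
  degree at least~$2$ has a non-repelling classical fixed point
  \cite[Ch.~4]{Benedetto_book}. By Rivera-Letelier's classification, a fixed
  Fatou component that is not an attracting basin has a finite boundary
  consisting of type~II points; see \cite[Prop.~2.16]{FRL} or
  \cite[Ch.~9]{Benedetto_book}. Such a boundary is nonempty and forward
  invariant, so it would contain a non-classical periodic point of $J(f)$. Our
  fixed point is therefore attracting, and \eqref{hyp} follows from (3).

  Now assume (5), and move the attracting fixed point to $\infty$. Suppose that
  $\xi \in E$ is a non-classical fixed point of $f^m$. By
  Lemma~\ref{lem:order}, $f^m$ moves the points just above $\xi$ strictly
  upward. Its slope there is thus at least~$2$, and $\xi$ is repelling. This
  contradicts Lemma~\ref{lem:infinitely_many}, and the claim is proved.

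  In either case, Proposition~\ref{prop:classical} shows that the Fatou set is
  $\cA$ and that $J(f) = E$ is classical. This is (2). It also gives (4),
  because a non-repelling classical periodic point lies in the Fatou set. Hence
  the five conditions are equivalent.

  Finally, let $K = \CC_p$. The residue field is then algebraic over a finite
  field, and in that case every periodic point in $J(f)$ is repelling
  \cite[Ch.~8]{Benedetto_book}. If $f$ has only finitely many non-repelling
  classical periodic points, then (3) follows from
  Lemma~\ref{lem:infinitely_many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
  A polynomial has an attracting fixed point at $\infty$, so this is the
  equivalence of (1) and (4) in Theorem~\ref{thm:rational}.
\end{proof}


\section{Examples over spherically complete fields}
\label{sec:examples}

Here we prove Theorem~\ref{thm:example}. All disks in this section are closed
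disks in $K$ with radius in $|K^\times|$. A \textbf{similarity} is an analytic
map on a disk that multiplies all distances by a positive constant. Its image
is a disk, with radius multiplied by the same constant. We will also use the
fact that a polynomial bounded by $r$ on a disk of radius $\tau$ has Lipschitz
constant at most $r/\tau$ there.

Set $f_t(z) = t + az^\ell(1-z)$ for $|t| \le 1$, and define
\[
   D_0 = \{|z| \le 1\}, \qquad D_1 = \{|z| \le |a|^{-1/\ell}\}, \qquad
   S_0 = \{|z-1| \le |a|^{-1}\}.
\]
Then $f_t^{-1}(D_0) = D_1 \cup S_0$, and every point outside $D_0$ escapes to
$\infty$.


\subsection{Choosing the parameter}

We construct disks $D_n = \{|z| \le r_n\}$ with $r_{n+1} < r_n$, disks $S_n
\subset \{|z| = r_n\}$ of radius $s_n < r_n$, and nested parameter disks
$\Lambda_n$ of radius $\tau_n$. Define iterates of $f_t$ by
\[
   G_0 = H_0 = f_t, \qquad G_{n+1} = H_n \circ G_n, \qquad H_{n+1} = G_n,
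\]
and write $\gamma_n(t) = G_n(0)$. We require the following:
\begin{enumerate}
  \item[(i)] For $t \in \Lambda_n$, the map $H_n$ is a similarity from $S_n$
    onto $D_n$.
  \item[(ii)] For $t \in \Lambda_n$, we have $G_n(z) = \psi(\varphi(z)^\ell)$
    on $D_{n+1}$, where $\varphi$ is a similarity from $D_{n+1}$ onto $D_0$
    fixing~$0$, and $\psi$ is a similarity from $D_0$ onto $D_n$.
  \item[(iii)] The map $\gamma_n$ is a similarity from $\Lambda_n$ onto $D_n$.
\end{enumerate}
For $n = 0$, take $\Lambda_0 = D_0$, $\varphi(z) = a^{1/\ell} z (1-z)^{1/\ell}$
and $\psi(w) = t + w$. The binomial series has integral coefficients because
$|\ell| = 1$.

Suppose that (i)--(iii) hold for $n$. The set $\Lambda' = \{t \in \Lambda_n :
\gamma_n(t) \in S_n\}$ is a disk of radius $\tau_n s_n/r_n$. For fixed $z \in
S_n$, the value $H_n(z)$ has Lipschitz constant at most $r_n/\tau_n$ as a
function of $t \in \Lambda_n$. This is smaller than the product
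$(r_n/s_n)(r_n/\tau_n)$ of the scaling factors in (i) and (iii). By the
ultrametric inequality, $\gamma_{n+1}(t) = H_n(\gamma_n(t))$ is a similarity on
$\Lambda'$ with this product as its scaling factor. Its image is $D_n$. Let
$\Lambda_{n+1} \subset \Lambda'$ be the preimage of $D_{n+1}$. Then (iii) holds
for $n+1$, and
\begin{equation}
  \label{eq:tau}
   \frac{\tau_{n+1}}{\tau_n} = \frac{s_n r_{n+1}}{r_n^2}.
\end{equation}

Define $r_{n+2}$ and $s_{n+1}$ by
\begin{equation}
  \label{eq:radii}
   \left(\frac{r_{n+2}}{r_{n+1}}\right)^{\ell} = \frac{s_n r_{n+1}}{r_n^2}
   \qquad \text{and} \qquad s_{n+1} = \frac{r_{n+1}^2}{r_n}.
\end{equation}
Let $t \in \Lambda_{n+1}$. Then $G_n$ maps $D_{n+2}$ onto the disk of radius
$s_n r_{n+1}/r_n$ about $\gamma_n(t)$, and $H_n$ is a similarity from that disk
onto $D_{n+1}$. After rescaling $\varphi$, we get (ii) for $n+1$.

For (i), fix $t_0 \in \Lambda_{n+1}$ and choose $z_0 \in D_{n+1}$ with
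$G_n(z_0) = 0$ at the parameter $t_0$. By (ii), we have $|G_n(z) - \gamma_n(t)|
= r_n (|z|/r_{n+1})^\ell$ on $D_{n+1}$. Since $|\gamma_n(t_0)| = r_n$, this
gives $|z_0| = r_{n+1}$. Let $S_{n+1}$ be the disk of radius $s_{n+1}$ about
$z_0$. The map $w \mapsto w^\ell$ is an isometry on each residue class of
units. So for every $t \in \Lambda_{n+1}$, the map $G_n$ is a similarity from
$S_{n+1}$ onto the disk of radius $r_{n+1}$ about $G_n(z_0)$. The Lipschitz
bound in $t$ gives $|G_n(z_0)| \le r_n \tau_{n+1}/\tau_n < r_{n+1}$, so this
disk is $D_{n+1}$. The induction is complete.

Put $\mu_n = \log(r_n/r_{n+1})$. By \eqref{eq:radii},
\[
   \mu_{n+1} = \frac{\mu_n + \mu_{n-1}}{\ell} \qquad (n \ge 1).
\]
Since $\ell \ge 3$, the series $\sum \mu_n$ converges, and $r_n$ decreases to a
limit $r_\infty > 0$. By \eqref{eq:tau}, the radii $\tau_n$ also have a
positive limit, so completeness alone does not provide a point of $\bigcap
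\Lambda_n$. Spherical completeness does. We fix $t \in \bigcap \Lambda_n$ and
write $f = f_t$.


\subsection{Proof of Theorem~\ref{thm:example}}

The disk $\Delta = \bigcap D_n$ is mapped into $D_0$ by every $G_n$, so its
points have bounded orbits. Each $D_n$ is mapped onto $D_0$ by an iterate of
$f$, and $f(D_0)$ has radius $|a| > 1$. Thus $D_n$ contains escaping points,
and the Berkovich point associated with $D_n$ lies in the basin of $\infty$.
These Berkovich points converge to the non-classical point associated with
$\Delta$, which consequently belongs to $J(f)$. The set $\JI(f)$ is nonempty,
since $f$ has a repelling fixed point in $S_0$. Conditions (1) and (2) of
Theorem~\ref{thm:rational} are equivalent over every field, so $\JI(f)$ is not
compact.

Suppose now that $f$ has a non-repelling periodic point in $K$. Above any
non-repelling fixed point in $K$ of a polynomial there is a repelling type~II
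fixed point; see the proof of Rivera-Letelier's mass formula in
\cite[\S4]{Faber_Patra}. Applying this to an iterate of $f$, we find disks
$\Delta_1, \ldots, \Delta_m$ that are permuted cyclically by $f$, such that $f$
fails to be injective on at least one of them. Each $\Delta_i$ is contained in
$D_1$ or in $S_0$. By (i) and (ii), $f$ is injective on $S_0$ and on every disk
in $D_1$ that omits~$0$. So some $\Delta_i$ contains~$0$, and the whole orbit
of~$0$ lies in $\bigcup \Delta_i$.

A disk $\Delta_i$ that contains~$0$ has no escaping point, so it lies in
$\Delta$. On each of the other disks, $|z|$ is constant. Hence the absolute
value takes only finitely many values larger than $r_\infty$ on the orbit
of~$0$. But $G_n(0) \in S_n$, so that $|G_n(0)| = r_n$ for every $n$. This
contradiction shows that all periodic points of $f$ in $K$ are repelling. \qed


\end{document}
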